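\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\T}{{\mathcal{T}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\U}{{\mathsf{U}}}
\newcommand{\D}{{\mathsf{D}}}
\renewcommand{\L}{{\mathsf{L}}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Three-rowed skew tableaux and heights of suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a partition with at most three parts. Eu proved that the
standard Young tableaux with $n-|\mu|$ entries, at most three rows
and inner shape $\mu$ are counted by a linear combination of the
Motzkin numbers $m_n,m_{n-1},\dots$ with constant coefficients, and
that all these identities have combinatorial proofs. We give a short
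proof of this theorem. Every word on three letters is assigned a
height by a closed formula, and a tableau is sent to the list of
heights of the suffixes of its word. One induction shows that this
gives a bijection for all $\mu$ at once, and one involution then
yields the identities with explicit coefficients.
\end{abstract}

\maketitle

\section{Introduction}
Standard Young tableaux (SYTs) with at most three rows have long been
linked with lattice paths. In 1981, Regev~\cite{Regev_81} found that
the set $\T_3(n)$ of such tableaux with $n$ entries is counted by the
Motzkin number $m_n$. In 1989, Gouyou-Beauchamps~\cite{GB_89}
explained this through the Robinson--Schensted correspondence; see
\cite{KS_26,MV_22} for recent bijections.

The link extends to skew shapes. For a partition
$\mu=(\mu_1,\mu_2,\mu_3)$ of size $|\mu|$, let $\T_3(\mu;N)$ be the
set of SYTs with $N$ entries and shape $\lambda/\mu$, where $\lambda$
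is any partition with at most three parts. Regev~\cite{Regev_09}
conjectured that $|\T_3((2,1,0);n-3)|=m_{n-1}-m_{n-3}$. Ekhad and
Zeilberger~\cite{EZ_06} proved this and many identities like it by
computer, and asked for a uniform combinatorial explanation. In 2010,
Eu~\cite{Eu_10} supplied one, showing that $|\T_3(\mu;n-|\mu|)|$ is
always a combination of $m_n,m_{n-1},\dots$ with constant
coefficients. He built a bijection for $\mu=\emptyset$ from two
deletion algorithms, listed the initial segments of paths that
correspond to a filling of $\mu$, and counted their completions by
generating functions.

Several other approaches followed. Kim~\cite{Kim_11} extracted the
coefficients from a Pfaffian of symmetric functions. Bostan, Chyzak
and Mahboubi treated the case $\mu=\emptyset$ by a pair of automata
with two counters; Chyzak and Yeats~\cite{CY_20} present these
automata and prove them mutually inverse within a more general
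construction. For arbitrary $\mu$, the tableaux can be viewed as
walks from an arbitrary point of a quadrant. Bousquet-M\'elou, Fusy
and Raschel~\cite{BFR_20} counted such walks by functional equations,
and also by passing to bipolar orientations of planar maps. Courtiel,
Elvey Price and Marcovici~\cite{CEM_21} related walks in a triangle
to suffixes of Motzkin paths by means of systems of transition rules
called scaffoldings. The count in Corollary~\ref{cor:skew} below is
a special case of the results of either of these two papers.

Here we give a short, self-contained proof of Eu's theorem. Its
ingredients have appeared before. The statistic that we call the
deficit is half of the ``signature'' in~\cite{BFR_20}. The five lines
of the table in Section~2 are the five transitions of the automata
in~\cite{CY_20}, so for $\mu=\emptyset$ we recover their bijection.
The involution in Section~3 is the usual one for monomers and dimers,
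as in Viennot's theory of orthogonal polynomials~\cite{Viennot_83}.

What shortens the proof is the observation that the two counters are
the deficit of a suffix, so that the map has a closed formula which
makes sense for \emph{all} words on three letters. We take this
formula as the definition. The tableau condition is then just a bound
on the deficit, and the path is nonnegative by construction. Thus
there is no algorithm whose output must be shown to be a tableau, and
no separate passage from straight shapes to skew shapes. The argument
uses no insertion, planar maps or generating functions.

\medskip
Section~2 contains the bijection. Section~3 deduces Regev's identity
and then Eu's theorem. A last section, not needed for the proof,
comments on tableaux with two rows.

\section{Lattice paths and the three-rowed skew SYTs}
Let $\PP(h;N)$ be the set of sequences $(y_0,\dots,y_N)$ of
nonnegative integers with $y_0=h$, $y_N=0$ and $|y_k-y_{k-1}|\le1$
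for $1\le k\le N$. We regard them as paths, and write $\U$, $\L$,
$\D$ for the steps $+1$, $0$, $-1$. The members of $\PP(0;N)$ are the
\emph{Motzkin paths} of length $N$, and $m_N$ is their number.

For a word $u$ on $\{1,2,3\}$, let $|u|_c$ be the number of its
letters equal to $c$. Define the \emph{deficit} of a word $w$ by
\[
\delta(w)=\Bigl(\max_u\,(|u|_2-|u|_1),\ \max_u\,(|u|_3-|u|_2)\Bigr),
\]
where $u$ runs over the prefixes of $w$, including $w$ and the empty
word $\emptyset$. Both coordinates are nonnegative. Let $\W(i,j;N)$
be the set of words of length $N$ and deficit $(i,j)$.

Encode $T\in\T_3(\mu;N)$ by the word $w=w_1\cdots w_N$ in which $w_k$
is the row containing $k$. An SYT is a way of adding cells to $\mu$
one at a time, keeping a partition throughout. So a word arises from
a tableau, necessarily unique, exactly when each of its prefixes $u$
satisfies $\mu_1+|u|_1\ge\mu_2+|u|_2\ge\mu_3+|u|_3$. Identifying
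tableaux with their words, we can write this as
\begin{equation}\label{eq:words}
\T_3(\mu;N)=\bigsqcup_{i=0}^{\mu_1-\mu_2}\
\bigsqcup_{j=0}^{\mu_2-\mu_3}\W(i,j;N).
\end{equation}

The \emph{height} $\hgt(w)$ is the sum of the two coordinates of
$\delta(w)$. Our map lists the heights of the suffixes of $w$:
\[
\pi(w)=\bigl(\hgt(w_1\cdots w_N),\ \hgt(w_2\cdots w_N),\ \dots,\
\hgt(w_N),\ \hgt(\emptyset)\bigr).
\]
For example, with $\mu=(2,1,0)$,
\[
T=\begin{array}{cccc}
\cdot&\cdot&4&6\\ \cdot&1&5&\\ 2&3&&
\end{array}
\quad\longleftrightarrow\quad w=233121.
\]
The suffixes of $w$ have deficits $(1,1)$, $(0,2)$, $(0,1)$, $(0,0)$,
$(1,0)$, $(0,0)$, $(0,0)$, and so $\pi(w)=(2,2,1,0,1,0,0)$.

\begin{thm}\label{thm:bij}
For all $i,j,N\ge0$, the map $\pi$ is a bijection from $\W(i,j;N)$ to
$\PP(i+j;N)$.
\end{thm}

\begin{proof}
Put $h=i+j$ and use induction on $N$. For $N=0$, both sets are empty
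if $h>0$, while for $h=0$ they consist of $\emptyset$ and of
$\pi(\emptyset)=(0)$.

Let $N\ge1$, and write a word of length $N$ as $cv$, where $c$ is a
letter. Its prefixes are $\emptyset$ and the words $cu$ with $u$ a
prefix of $v$. Hence, if $\delta(v)=(p,q)$ and $x^+=\max(x,0)$, then
\[
\delta(1v)=((p-1)^+,\,q),\qquad
\delta(2v)=(p+1,\,(q-1)^+),\qquad
\delta(3v)=(p,\,q+1).
\]
Now $(x-1)^+=y$ means, for integers $x,y\ge0$, that $x=y+1$ or
$x=y=0$. So the solutions of $\delta(cv)=(i,j)$ are precisely the
following.
\[
\begin{array}{c|c|l|c}
c&\delta(v)&\text{present when}&\hgt(v)\\ \hline
1&(i+1,\,j)&\text{always}&h+1\\ \hline
1&(0,\,j)&i=0&h\\
2&(i-1,\,j+1)&i>0&h\\ \hline
2&(i-1,\,0)&i>0,\ j=0&h-1\\
3&(i,\,j-1)&j>0&h-1
\end{array}
\]
Among the lines that are present, each nonnegative
$h'\in\{h+1,h,h-1\}$ occurs exactly once in the last column, and no
other value occurs. Thus $\W(i,j;N)$ splits into one part for each
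such $h'$, of the form $\{cv: v\in\W(p,q;N-1)\}$ with $c,p,q$ fixed
and $p+q=h'$. Since $\pi(cv)$ is $h$ followed by $\pi(v)$, by
induction $\pi$ maps this part bijectively onto the paths in
$\PP(h;N)$ with $y_1=h'$. These sets of paths partition $\PP(h;N)$.
\end{proof}

To recover $w$ from $(i,j)$ and the path, read the table once per
step: the next height selects a line, which gives the next letter and
the next deficit. Combining the theorem with~\eqref{eq:words}, we
obtain the following.

\begin{cor}\label{cor:skew}
The map $w\mapsto(\delta(w),\pi(w))$ is a bijection from
$\T_3(\mu;N)$ to the set of pairs $((i,j),P)$ with
$0\le i\le\mu_1-\mu_2$, $0\le j\le\mu_2-\mu_3$ and $P\in\PP(i+j;N)$.
In particular, $\pi$ is a bijection from $\T_3(n)$ to the set of
Motzkin paths of length $n$.
\end{cor}

\section{Regev's identity and Eu's theorem}
\subsection{A bijective proof of Regev's identity}
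We begin with the case that prompted the question.

\begin{thm}{\rm (Regev \cite{Regev_09}, Ekhad and Zeilberger
\cite{EZ_06})} For $n\ge3$,
\[
|\T_3((2,1,0);n-3)|=m_{n-1}-m_{n-3}.
\]
\end{thm}

\begin{proof}
According as $\delta(w)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$, put
$\U\D$, $\U\L$, $\L\U$ or $\U\U$ in front of $\pi(w)$. The only
other way for a Motzkin path to begin is $\L\L$. By
Corollary~\ref{cor:skew}, we obtain each Motzkin path of length $n-1$
exactly once, except for the $m_{n-3}$ paths that begin with $\L\L$.
\end{proof}

\subsection{A bijective proof of all the identities}
For general $\mu$ it remains to express $|\PP(h;N)|$ by Motzkin
numbers. For $r,s\ge0$ with $r+2s\le h$, let
\[
C(h;r,s)=\frac{(h-s)!}{r!\,s!\,(h-r-2s)!}.
\]
This is the number of ways to arrange $r$ blocks $\L$, $s$ blocks
$\U\D$ and $h-r-2s$ blanks in a row.

\begin{pro}\label{pro:sieve}
For all $h,N\ge0$,
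\[
|\PP(h;N)|=\sum_{r+2s\le h}(-1)^{r+s}\,C(h;r,s)\,m_{N+h-r-2s}.
\]
\end{pro}

\begin{proof}
In a Motzkin path of length $N+h$, call a step $\L$ or a pair of
consecutive steps $\U\D$ a \emph{flaw} if it lies within the first
$h$ steps. Distinct flaws are disjoint. The first step other than
$\U$ is either an $\L$ or a $\D$ preceded by $\U$. Hence the paths
without flaws are exactly the paths $\U^hP$ with $P\in\PP(h;N)$.

A \emph{marked path} is a Motzkin path of length $N+h$ with some
subset of its flaws marked; its sign is $-1$ to the number of marks.
Switching the mark on the leftmost flaw is a sign-reversing
involution on the marked paths that have a flaw. So the signs of all
marked paths add up to $|\PP(h;N)|$.

Deleting or inserting a block $\L$ or $\U\D$ takes Motzkin paths to
Motzkin paths. A marked path with $r$ marked $\L$'s and $s$ marked
$\U\D$'s is therefore equivalent to one of the $C(h;r,s)$
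arrangements together with an arbitrary Motzkin path of length
$N+h-r-2s$: the first $h-r-2s$ steps of that path fill the blanks,
and its other $N$ steps follow. So the signs also add up to the
right-hand side.
\end{proof}

We arrive at Eu's theorem, with the coefficients and the bijection
made explicit.

\begin{thm}{\rm (Eu \cite{Eu_10})}\label{thm:main}
Let $\mu$ be a partition with at most three parts. For all
$n\ge|\mu|$, the number $|\T_3(\mu;n-|\mu|)|$ equals
\begin{equation}\label{eq:main}
\sum_{i=0}^{\mu_1-\mu_2}\ \sum_{j=0}^{\mu_2-\mu_3}\
\sum_{r+2s\le i+j}(-1)^{r+s}\,C(i+j;r,s)\,m_{n-|\mu|+i+j-r-2s}.
\end{equation}
This is a linear combination of $m_n,m_{n-1},\dots,m_{n-|\mu|}$ with
integer coefficients independent of $n$. With its negative terms
moved to the other side, the identity is realized by a bijection,
given by the same rule for every $\mu$.
\end{thm}

\begin{proof}
The formula is Corollary~\ref{cor:skew} combined with
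Proposition~\ref{pro:sieve}, for $N=n-|\mu|$. The indices lie in the
stated range because $0\le i+j-r-2s\le\mu_1-\mu_3\le|\mu|$.

For the bijection, consider the triples $(i,j,Q)$, where $i,j$ are as
in~\eqref{eq:main} and $Q$ is a marked path for $h=i+j$. The positive
terms of~\eqref{eq:main} count the set $\mathcal{E}$ of triples with
an even number of marks, and the negative terms count the set
$\mathcal{O}$ of those with an odd number. Send a tableau with word
$w$ and deficit $(i,j)$ to $(i,j,\U^{i+j}\pi(w))$, and on
$\mathcal{O}$ switch the mark on the leftmost flaw. The first rule
reaches each member of $\mathcal{E}$ without flaws exactly once, and
the second reaches each remaining member exactly once. Together they
form a bijection $\T_3(\mu;N)\sqcup\mathcal{O}\to\mathcal{E}$.
\end{proof}

For example, for $\mu=(3,1,0)$ the heights $i+j$ are $0,1,1,2,2,3$,
and collecting terms gives
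\[
|\T_3((3,1,0);n-4)|=m_{n-1}-m_{n-2}-m_{n-3}.
\]
Collecting terms preserves bijectivity, by the standard cancellation:
a bijection $f\colon A\sqcup Z\to B\sqcup Z$ of finite sets gives a
bijection $A\to B$ if we apply $f$ repeatedly until we land in $B$.
The collected coefficients are also unique. Indeed, the series
$\sum m_nx^n=(1-x-\sqrt{1-2x-3x^2})/(2x^2)$ is not rational, so the
Motzkin numbers satisfy no linear recurrence with constant
coefficients. Hence the identities of~\cite{EZ_06} for skew strips
are instances of~\eqref{eq:main}.

The other identities of~\cite{EZ_06} count the tableaux in $\T_3(n)$
having a given entry $t\le n$ in a given cell. Such a tableau splits
into a tableau $S\in\T_3(t)$ with $t$ in that cell and, after
subtracting $t$ from the larger entries, an arbitrary member of
$\T_3(\mu;n-t)$, where $\mu$ is the shape of $S$. The choices of $S$
do not depend on $n$, so Theorem~\ref{thm:main} proves these
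identities bijectively as well.

\section{A remark on two rows}
Eu~\cite{Eu_10} closed with a conjecture relating tableaux with at
most $2\ell$ rows to those with at most $2\ell+1$ rows; see
\cite{EFHH_13} for the general relation. Its known first case can be
read from our table.

\begin{cor}
A tableau in $\T_3(n)$ with word $w$ has at most two rows if and only
if all level steps of $\pi(w)$ are at height $0$.
\end{cor}

\begin{proof}
If $w$ has no letter $3$, then every suffix has $j=0$. The third line
of the table is then never used, and the second is used only at
height $0$. Conversely, if all level steps are at height $0$, then
the third line is never used. No other line increases $j$, and
$\delta(w)=(0,0)$, so $j$ stays $0$. The fifth line, the only one
that gives a letter $3$, is therefore never used.
\end{proof}

\end{document}
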